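\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\Ga}{\Gamma}
\numberwithin{equation}{section}

\title[A short proof of the prescribed projection theorem]{A short proof of the generalized prescribed projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Fraser, McDonald, Meyer, and Taylor recently showed that the images of a planar set under a general one-parameter family of non-linear projections can be prescribed up to null sets. We give a short proof of their theorem, using an explicit sawtooth function and the Baire category theorem on the fibers of the projections. The argument needs neither convexity of the domains nor any control at their boundary, and for Borel targets it gives a null error for every value of the parameter.
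\end{abstract}
\maketitle

\section{Introduction}

How much does one projection of a planar set reveal about the others? If null sets are ignored, it may reveal nothing. Davies \cite{Davies} proved that every measurable subset of the plane can be covered by lines without increasing its measure. In dual form, this says that any jointly measurable family of subsets of $\R$, one for each direction, agrees up to null sets with the orthogonal projections of a single set in almost every direction. Falconer \cite{Falconer} extended the result to higher dimensions.

Non-linear versions are recent. Chang, McDonald, and Taylor \cite{CMT} treated the projections associated with the translates of a strictly convex graph. Chang, Fraser, McDonald, Meyer, and Taylor \cite{CFMMT} then proved a theorem for general $C^1$ families, which has since been used in \cite{CCGSYZ} to construct Nikodym-type sets for analytic families of curves. The only proof of the general theorem known to us is the original one, which follows the plan of \cite{Falconer,CMT} and has two halves. The first is a recursive Venetian blind construction, with lemmas on the intersections of fibers with segments, a bound on the growth of total length, and a stopping-time argument. The second builds a special base for the topology of the target plane and, from it, nested systems of disks.

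The purpose of this note is to replace both halves by shorter arguments. In place of the first we use the graph of the function
\begin{equation}\label{eq:psi}
\psi_n(t)=\frac1n\sum_{k=n+1}^{2n}2^{-k}\{2^kt\},
\end{equation}
where $\{\cdot\}$ is the fractional part. Each slope in $[0,1]$ is nearly the slope of this graph at some dyadic scale, so projections along such slopes are small. All the jumps of $\psi_n$ go downward, so projections along negative slopes have no gaps. In place of the second half we construct open sets that are dense in every fiber we need to hit, and intersect them.

These tools have a history. Sums of sawtooth functions were used by Bishop \cite{Bishop} (see also \cite[Chapter 9]{BP}) to construct a Besicovitch set, and Lemma~\ref{lem:saw}(b) below is essentially his estimate. Sawyer \cite{Sawyer} had earlier used a function of a similar kind for families of curves. The graph of $\psi_n$ is an iterated Venetian blind in closed form, and Theorem~\ref{thm:local} plays the role of \cite[Theorem 3.1]{CFMMT}. The idea of asking for residually many lines through each point appears in Cs\"ornyei's extension of Davies's theorem \cite{Csornyei}. Baire category is applied to related problems in a different way, in spaces of compact sets, in \cite{Korner,CCHK}. What we add is the observation that one-signed jumps make the covering property a consequence of the intermediate value argument, together with a local statement weak enough to follow from \eqref{eq:psi} directly and strong enough for the category argument. No result of the papers just cited is used in the proof.

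\subsection{Definitions and main theorem}

We keep the setting of \cite{CFMMT}. Let $D\subset\R\times\R^2$ be open and let $\phi:D\to\R$. For a subset $S$ of $\R\times\R^2$ or of $\R\times\R$, write $S_\al=\{w:(\al,w)\in S\}$ for its slice at $\al\in\R$. The projections are the maps $\phi_\al=\phi(\al,\cdot):D_\al\to\R$. Where $\nabla\phi_\al(x)\ne0$, let $\theta_\al(x)\in\R/\pi\Z$ be the direction perpendicular to $\nabla\phi_\al(x)$, that is, the direction of the level curve of $\phi_\al$ at $x$.

\begin{dfn}
We say that $\phi$ \textbf{separates directions} if $\phi$ and $\nabla_x\phi$ are continuous on $D$, the gradient $\nabla_x\phi$ does not vanish on $D$, and for each $x$ the map $\al\mapsto\theta_\al(x)$ is injective on $\{\al:(\al,x)\in D\}$.
\end{dfn}

\begin{thm}[Generalized prescribed projection theorem]\label{thm:main}
Suppose $\phi:D\to\R$ separates directions. Let $F\subset\R^2$ be Lebesgue measurable, with $F_\al\subset\phi_\al(D_\al)$ for all $\al$. Then there is a $G_\delta$ set $E\subset\R^2$ such that
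\begin{enumerate}[label=(\alph*)]
\item $\phi_\al(E\cap D_\al)\supset F_\al$ for every $\al\in\R$,
\item $|\phi_\al(E\cap D_\al)\setminus F_\al|=0$ for almost every $\al\in\R$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.2]{CFMMT} the same conclusion is obtained, with $E$ Borel, under three assumptions:
\begin{enumerate}[label=(\arabic*)]
\item $\phi$ is $C^1$, $\nabla_x\phi\neq0$, and each map $\al\mapsto\theta_\al(x)$ is strictly increasing for some choice of representatives $[a,a+\pi)$;
\item $\phi$ and $\nabla_x\phi$ extend continuously to $\overline D$, and $\nabla_x\phi\ne0$ there;
\item each $D_\al$ is convex.
\end{enumerate}
Assumption (1) alone implies that $\phi$ separates directions. So Theorem~\ref{thm:main} contains that theorem, as well as the variant \cite[Theorem 4.1]{CFMMT}, which also assumes (1). For Borel $F$, Corollary~\ref{cor:borel} gives a Borel set $E$ for which (b) holds for every $\al$.
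\end{rmk}

\subsection{Notation and conventions}

From now on $\phi$ is a fixed function that separates directions. We abbreviate $\phi_\al(E\cap D_\al)$ to $\phi_\al(E)$ and put $\Phi(\al,x)=(\al,\phi_\al(x))$. The \textbf{fiber} over $y=(\al,\be)\in\R^2$ is
\[
\Ga_y=\{x\in D_\al:\phi_\al(x)=\be\}.
\]
Lebesgue outer measure is denoted by $|\cdot|$ and the Euclidean norm by $\|\cdot\|$. Dyadic intervals are half-open, of the form $[i2^{-k},(i+1)2^{-k})$.

\section{Preliminary lemmas}

\subsection{Choice of coordinates}

Affine changes of the variable $x$ preserve our hypothesis on $\phi$. We use one to give negative slope to the fibers we want to hit, and slopes between $0$ and $1$ to those we want to avoid.

\begin{lem}\label{lem:coord}
Let $K\subset D$ be compact, let $(\al_0,x_0)\in D\setminus K$, and let $B\subset\R^2$ be an open set containing $x_0$. After an affine change of the variable $x$, we have $x_0=0$, and the following hold for $Q=[-2,2]^2$ and some open interval $I\ni\al_0$.
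\begin{enumerate}[label=(\alph*)]
\item $Q\subset B$, $I\times Q\subset D$, and $\partial_{x_1}\phi>0$ and $\partial_{x_2}\phi>0$ on $I\times Q$.
\item For each $(\al,z)\in K$ with $z\in Q$, there is $s\in(0,1)$ such that $\nabla\phi_\al(z)\cdot(1,s)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Translate and rotate so that $x_0=0$ and $\nabla\phi_{\al_0}(0)$ is a positive multiple of $(1,0)$. Then $\theta_{\al_0}(0)$ is vertical. The set of directions $\Theta=\{\theta_\al(0):(\al,0)\in K\}$ is compact, and it omits the vertical because $(\al_0,0)\notin K$ and $\phi$ separates directions. Compress the plane vertically until every direction in $\Theta$ makes an angle less than $\pi/8$ with the horizontal. This leaves $\nabla\phi_{\al_0}(0)$ unchanged. Then rotate counterclockwise by $\pi/8$. Now both components of $\nabla\phi_{\al_0}(0)$ are positive, and every direction in $\Theta$ has slope in $(0,1)$.

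The points $(\al,z)\in K$ at which $\theta_\al(z)$ does not have slope in $(0,1)$ form a compact set disjoint from $\R\times\{0\}$. Hence (b) holds with a sufficiently small square $[-r,r]^2$ in place of $Q$. By continuity so does (a), if $r$ and $I$ are small enough. A dilation turns this square into $Q$.
\end{proof}

\subsection{The sawtooth function}

\begin{lem}\label{lem:saw}
For $n\ge1$, the function $\psi_n$ in \eqref{eq:psi} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $0\le\psi_n\le 1/2$ and $\psi_n(\pm1)=0$. Moreover, $\psi_n$ is right-continuous and has left limits satisfying $\psi_n(t-)\ge\psi_n(t)$.
\item If $s\in[0,1]$ and $J$ is a dyadic interval of length $2^{-n-\lfloor sn\rfloor}$, then
\[
|\psi_n(t)-\psi_n(t')-s(t-t')|\le 2|J|/n\qquad\text{for all }t,t'\in J.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the corresponding properties of the fractional part. For (b), let $j=\lfloor sn\rfloor$. On $J$, the terms of \eqref{eq:psi} with $k\le n+j$ add up to an affine function of slope $j/n$, and $|s-j/n|\le1/n$. The remaining terms add up to a function with values in $[0,|J|/n]$.
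\end{proof}

\section{The sawtooth construction}

All the geometry in the proof is contained in the next statement. The important point is that $U$ does not depend on $\e$.

\begin{thm}[Local covering theorem]\label{thm:local}
Let $K\subset D$ be compact, let $(\al_0,x_0)\in D\setminus K$, and let $B\subset\R^2$ be an open set containing $x_0$. There is an open neighborhood $U$ of $\Phi(\al_0,x_0)$ such that, for every $\e>0$, some open set $G\subset B$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $G$ meets $\Ga_y$ for every $y\in U$,
\item $|\phi_\al(G\cap K_\al)|\le\e$ for every $\al\in\R$.
\end{enumerate}
\end{thm}

\begin{proof}
The statement is invariant under affine changes of $x$, so we work in the coordinates of Lemma~\ref{lem:coord}. Let
\[
U=\{(\al,\be):\al\in I,\ \phi_\al(-1,0)<\be<\phi_\al(1,0)\}.
\]
This set is open, and it contains $\Phi(\al_0,0)$ because $\partial_{x_1}\phi>0$ on $I\times Q$. Let $n$ be a large integer and put $\gamma(t)=(t,\psi_n(t))$. For $J\subset[-1,1)$, let $G(J)$ be the open $(4^{-n}/n)$-neighborhood of $\gamma(J)$. We take $G=G([-1,1))$. Note that $G\subset Q\subset B$.

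\smallskip
\textbf{Proof of (a).} Let $(\al,\be)\in U$, and define $g(t)=\phi_\al(\gamma(t))$ for $t\in[-1,1]$. By Lemma~\ref{lem:saw}(a), $g$ is right-continuous and $g(-1)<\be<g(1)$. Since $\partial_{x_2}\phi>0$ on $I\times Q$, we also have $g(t)\le g(t-)$. Let $t_0=\inf\{t:g(t)\ge\be\}$. Right-continuity gives $g(t_0)\ge\be$, so $t_0>-1$. As $g<\be$ to the left of $t_0$, we get $g(t_0)\le g(t_0-)\le\be$. Thus $g(t_0)=\be$. In particular $t_0\neq1$, and $\gamma(t_0)\in G\cap\Ga_{(\al,\be)}$.

\smallskip
\textbf{Proof of (b).} Let $s\in[0,1]$, and let $J\subset[-1,1)$ be a dyadic interval of length $2^{-n-\lfloor sn\rfloor}$. Since $4^{-n}\le|J|$, Lemma~\ref{lem:saw}(b) shows that any $p,q\in G(J)$ satisfy
\begin{equation}\label{eq:thin}
p-q=h\,(1,s)+v\qquad\text{for some }|h|\le|J|\text{ and }\|v\|\le4|J|/n.
\end{equation}
In particular, $\|p-q\|\le6|J|$.

Let $M$ be a bound for $\|\nabla_x\phi\|$ on $K$. By uniform continuity on a compact neighborhood of $K$ in $D$, there are numbers $\omega_n\to0$ such that, for all large $n$,
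\begin{equation}\label{eq:unif}
(\al,z)\in K,\ \ \|x-z\|\le6\cdot2^{-n}\quad\Longrightarrow\quad x\in D_\al,\ \ \|\nabla\phi_\al(x)-\nabla\phi_\al(z)\|\le\omega_n.
\end{equation}

Fix $\al\in\R$ and a dyadic interval $J_0\subset[-1,1)$ of length $2^{-n}$. We claim that
\begin{equation}\label{eq:piece}
|\phi_\al(G(J_0)\cap K_\al)|\le(4M/n+6\omega_n)|J_0|.
\end{equation}
We may assume that there is a point $z\in G(J_0)\cap K_\al$. By the case $s=0$ of \eqref{eq:thin}, $G(J_0)$ lies in the closed disk of radius $6\cdot2^{-n}$ about $z$. Now take $s$ from Lemma~\ref{lem:coord}(b), so that $\nabla\phi_\al(z)\cdot(1,s)=0$, and partition $J_0$ into dyadic intervals $J$ of length $2^{-n-\lfloor sn\rfloor}$. For $p,q\in G(J)$, the mean value theorem on that disk, together with \eqref{eq:unif} and \eqref{eq:thin}, gives
\[
|\phi_\al(p)-\phi_\al(q)|\le|\nabla\phi_\al(z)\cdot(p-q)|+\omega_n\|p-q\|\le(4M/n+6\omega_n)|J|.
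\]
This bounds the diameter, and hence the measure, of $\phi_\al(G(J))$. Summing over $J$ proves \eqref{eq:piece}. Summing \eqref{eq:piece} over $J_0$ yields $|\phi_\al(G\cap K_\al)|\le8M/n+12\omega_n$ for all $\al$, which is at most $\e$ when $n$ is large.
\end{proof}

\section{The Baire category argument}

\subsection{Setup}

A fiber $\Ga_{(\al,\be)}$ is relatively closed in the open set $D_\al$, so it is locally compact. By the Baire category theorem, every residual subset of a nonempty fiber is nonempty. We will therefore deduce the main theorem from the following.

\begin{thm}\label{thm:gdelta}
For every $G_\delta$ set $H\subset\R^2$ there is a $G_\delta$ set $E\subset\R^2$ such that
\begin{enumerate}[label=(\alph*)]
\item $E\cap\Ga_y$ is residual in $\Ga_y$ for every $y\in H$,
\item $|\phi_\al(E)\setminus H_\al|=0$ for every $\al\in\R$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:gdelta}]
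Choose a $G_\delta$ set $H\supset F$ with $|H\setminus F|=0$, and let $E$ be given by Theorem~\ref{thm:gdelta}. If $\be\in F_\al$, then $\Ga_{(\al,\be)}$ is nonempty by hypothesis, so it meets $E$. Thus $\phi_\al(E)\supset F_\al$. By Fubini's theorem $|H_\al\setminus F_\al|=0$ for almost every $\al$, and for these $\al$ we have $|\phi_\al(E)\setminus F_\al|=0$.
\end{proof}

\subsection{Open sets that are dense in fibers}

\begin{lem}\label{lem:dense}
Let $K\subset D$ be compact and let $\e>0$. There is an open set $G\subset\R^2$ such that $G\cap\Ga_y$ is dense in $\Ga_y$ for every $y\notin\Phi(K)$, and $|\phi_\al(G\cap K_\al)|\le\e$ for every $\al\in\R$.
\end{lem}

\begin{proof}
For each open disk $B$ with rational center and radius, let $Y_B$ be the set of $y\notin\Phi(K)$ such that $\Ga_y$ meets $B$. Each $y\in Y_B$ has the form $\Phi(\al_0,x_0)$ with $x_0\in B$ and $(\al_0,x_0)\notin K$, so Theorem~\ref{thm:local} provides a neighborhood $U$ of $y$. Select countably many of these neighborhoods that cover $Y_B$. Having done so for every $B$, list all the selected pairs as $(B_1,U_1),(B_2,U_2),\dots$.

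Let $G_i\subset B_i$ be the open set that Theorem~\ref{thm:local} gives for $(B_i,U_i)$ with $2^{-i}\e$ in place of $\e$, and let $G=\bigcup_iG_i$. The measure bound follows by summing. If $y\notin\Phi(K)$ and a rational disk $B$ meets $\Ga_y$, then $y\in U_i$ for some $i$ with $B_i=B$. Hence $G_i$ meets $\Ga_y$ inside $B$, which proves density.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gdelta}]
Write $H=\bigcap_mV_m$ with $V_m$ open and decreasing, and $D=\bigcup_mL_m$ with $L_m$ compact and increasing. The sets $K_m=L_m\setminus\Phi^{-1}(V_m)$ are compact and increase to $D\setminus\Phi^{-1}(H)$. Let $G_m$ be given by Lemma~\ref{lem:dense} for $K_m$ and $\e=1/m$, and set $E=\bigcap_mG_m$.

If $y\in H$, then $y$ lies in no $\Phi(K_m)$. So each $G_m\cap\Ga_y$ is open and dense in $\Ga_y$, and (a) follows. For (b), observe that
\[
\phi_\al(E)\setminus H_\al=\bigcup_m\phi_\al\bigl(E\cap(K_m)_\al\bigr).
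\]
The sets on the right increase with $m$, and the $m$th has measure at most $1/m$ because $E\subset G_m$. Hence all of them are null.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. Since residual sets can be intersected, the exceptional parameters can be removed for all Borel targets.

\begin{cor}\label{cor:borel}
If the set $F$ in Theorem~\ref{thm:main} is Borel, then there is a Borel set $E$ with $\phi_\al(E)\supset F_\al$ and $|\phi_\al(E)\setminus F_\al|=0$ for every $\al\in\R$.
\end{cor}

\begin{proof}
Consider the class of sets $H\subset\R^2$ for which some Borel set $E$ satisfies (a) and (b) of Theorem~\ref{thm:gdelta}. It contains the open sets. If $E_i$ works for $H_i$, $i=1,2,\dots$, then $\bigcup_iE_i$ works for $\bigcup_iH_i$ and $\bigcap_iE_i$ works for $\bigcap_iH_i$. The class therefore contains every Borel set, and in particular $F$.
\end{proof}

\section{Geometric applications}

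\subsection{Efficient coverings}

For $x\in\R^2$, let $S_x=\{\Phi(\al,x):(\al,x)\in D\}$, and for $E\subset\R^2$ let $S(E)=\bigcup_{x\in E}S_x$. The slice of $S(E)$ at $\al$ is $\phi_\al(E)$. When $E$ is Borel, $S(E)$ is a continuous image of a Borel set, and so it is Lebesgue measurable. Theorem~\ref{thm:main} and Fubini's theorem thus give, for every measurable $F\subset\Phi(D)$, a Borel set $E$ with $S(E)\supset F$ and $|S(E)\setminus F|=0$. This is the efficient covering theorem of \cite[Section 5]{CFMMT}, under our weaker hypothesis. The following family does not satisfy the boundary assumption (2).

\begin{ex}
Let $\phi_\al(x)=x_2+\sqrt{1-(\al-x_1)^2}$ on $D=\{|\al-x_1|<1\}$. With $u=\al-x_1$ we have $\nabla\phi_\al(x)=(u/\sqrt{1-u^2},1)$, so $\phi$ separates directions, and $\Phi(D)=\R^2$. Hence every measurable planar set can be covered, with null excess, by translates of the open upper unit semicircle.
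\end{ex}

\subsection{Nikodym-type sets}

The residual form of the theorem also gives a curved Nikodym set.

\begin{cor}
There is a null set $N\subset\R^2$ such that every $y\in\Phi(D)$ lies on a curve $S_x$ with $S_x\setminus\{y\}\subset N$.
\end{cor}

\begin{proof}
Let $V_1,V_2,\dots$ be the rational open disks, and let $E_j$ be given by Theorem~\ref{thm:gdelta} for $H=V_j$. The set $N=\bigcup_j(S(E_j)\setminus V_j)$ is measurable and has null slices, so it is null. Given $y\in\Phi(D)$, the Baire category theorem provides a point $x\in\Ga_y$ that belongs to $E_j$ whenever $y\in V_j$. Then $y\in S_x$. For any other point $y'\in S_x$, choose $V_j$ containing $y$ but not $y'$. Then $y'\in S(E_j)\setminus V_j\subset N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bishop}
C.~J. Bishop, \emph{Another Besicovitch--Kakeya set}, note available at \url{https://www.math.stonybrook.edu/~bishop/papers/kakeya.pdf}.

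\bibitem{BP}
C.~J. Bishop and Y.~Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{CCGSYZ}
A.~Chang, M.~Chen, S.~Guo, M.~Shen, T.~Yang, and J.~Zahl, \emph{On planar Nikodym-type sets}, arXiv:2609.39217.

\bibitem{CCHK}
A.~Chang, M.~Cs\"ornyei, K.~H\'era, and T.~Keleti, \emph{Small unions of affine subspaces and skeletons via Baire category}, Adv. Math. \textbf{328} (2018), 801--821.

\bibitem{CFMMT}
A.~Chang, R.~Fraser, A.~McDonald, M.~Meyer, and K.~Taylor, \emph{Prescribed projections for a general class of maps and efficient covering by variable plane curves}, arXiv:2609.31602.

\bibitem{CMT}
A.~Chang, A.~McDonald, and K.~Taylor, \emph{Prescribed projections and efficient coverings by curves in the plane}, arXiv:2310.08776.

\bibitem{Csornyei}
M.~Cs\"ornyei, \emph{How to make Davies' theorem visible}, Bull. London Math. Soc. \textbf{33} (2001), 59--66.

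\bibitem{Davies}
R.~O. Davies, \emph{On accessibility of plane sets and differentiation of functions of two real variables}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 215--232.

\bibitem{Falconer}
K.~J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53} (1986), 48--64.

\bibitem{Korner}
T.~W. K\"orner, \emph{Besicovitch via Baire}, Studia Math. \textbf{158} (2003), 65--78.

\bibitem{Sawyer}
E.~Sawyer, \emph{Families of plane curves having translates in a set of measure zero}, Mathematika \textbf{34} (1987), 69--76.

\end{thebibliography}

\end{document}
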